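\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\trp}{^{\top}}
\newcommand{\sout}{\sigma^2_{\mathrm{out}}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\EBS}{EBS}
\DeclareMathOperator{\AUV}{AUV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Short Proofs for Barycentric Subspace Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem on which Pennec founded Barycentric Subspace Analysis: the flag of Principal Component Analysis (PCA) is the unique minimizer of the Accumulated Unexplained Variances (AUV). We first derive it from a single identity. Once a price is charged for each dimension, the cost of an affine subspace splits into terms that are minimized by inspection. This gives the mean, the modes, their order and the uniqueness together, without calculus, induction or any extremal principle for eigenvalues.

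Second, we simplify the proof of the companion theorem, which obtains geodesic subspaces as limits of barycentric subspaces. In normal coordinates, the weighted variance of coalescing points tends to a Euclidean quadratic function. The convergence is therefore smooth, and it also holds for Karcher barycentric subspaces.
\end{abstract}

\section{Introduction}

PCA summarizes Euclidean data by a point, a line through that point, a plane through that line, and so on. \citet[Theorem~9]{pennec} characterized this flag as the unique minimizer of one function, the AUV, which adds up the unexplained variances of its members. Since the AUV involves only distances, the theorem suggests how PCA should be defined on a manifold. It has also motivated algorithms on flag manifolds \citep{ye,mankovich}. It is the main subject of this paper.

The original proof parametrizes the flag by a QR factorization and merges all the unexplained variances into a weighted trace. Critical frames are then found by Lagrange multipliers and deflation, and the resulting permutations of eigenvectors are compared in three cases. Weighted traces also underlie later variants: \citet{szwagier} reduce theirs to a maximum likelihood problem, and \citet{zhan} use von Neumann's trace inequality with its equality case.

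The shortest earlier argument that we know keeps the terms separate: PCA minimizes each of them, hence their sum. This observation was already made by \citet{rippel} for linear autoencoders. It is used again by \citet{talukder}; see also \citet{schreiber} for the same type of nested loss. The work is then done by the theorem of \citet{eckart} or the maximum principle of \citet{fan}, including uniqueness. The usual short proof of that principle passes through the linear program
\begin{equation}\label{eq:lp}
\max\Big\{\textstyle\sum_j \sigma_j^2p_j \;:\; 0\le p_j\le1,\ \sum_j p_j=i\Big\},
\end{equation}
where the $\sigma_j^2$ are the eigenvalues of the covariance \citep{overton}. A complete proof along these lines has to center the subspace, reduce to \eqref{eq:lp}, solve this program and determine its equality case.

We keep the term-by-term observation and replace those four steps by one identity, obtained by adding $t$ times the dimension to the unexplained variance. The constraint that couples the $p_j$ then never appears, and it only remains to note that a weighted mean of two numbers is at least the smaller one. Pricing a constraint is the classical device of \citet{neyman}, and $t$ is the dual variable of \eqref{eq:lp}. Rank-penalized PCA is well known, but is usually deduced from the fixed-rank theorem \citep[Section~21.5.1]{younes}; we argue in the other direction. The closest earlier formula is the excess risk identity of \citet[Lemma~2.6]{reiss}, to which ours is equivalent for linear subspaces of a fixed dimension; see also the curvature lemma of \citet{vu}. Thus, what we offer here is a shorter route to the theorem, and not a new inequality.

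We then turn to the other result announced by \citet[Theorem~8]{pennec}: barycentric subspaces converge to a geodesic subspace when their reference points coalesce. The only proof that we know expands a vector field of logarithms, which requires a geodesic reversal formula and the inversion of the differential of the logarithm. Expanding the scalar variance instead avoids both and gives a stronger conclusion.

\subsection*{Paper Organization}
Section~\ref{sec:flags} defines flags and the AUV criterion. Section~\ref{sec:pca} states the main theorem and contains its entire proof. Section~\ref{sec:limit}, which is independent of the previous two, treats the limit of barycentric subspaces. Section~\ref{sec:discussion} discusses the scope of the two arguments.

\section{Flags of affine subspaces}\label{sec:flags}

\subsection{Approximating data with one subspace}
Let $y_1,\dots,y_N\in\R^n$ be data points, with mean $\bar y$ and covariance
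\[
\Sigma=\frac1N\sum_{l=1}^N(y_l-\bar y)(y_l-\bar y)\trp=\sum_{j=1}^n\sigma_j^2\,u_ju_j\trp ,
\]
where $(u_j)$ is an orthonormal basis and $\sigma_1^2\ge\dots\ge\sigma_n^2\ge0$. The unexplained variance of a (nonempty) affine subspace $A$ is
\[
\sout(A)=\frac1N\sum_{l=1}^N\dist^2(y_l,A).
\]
The PCA subspaces are $A_0^*=\{\bar y\}$ and $A_i^*=\bar y+\Span(u_1,\dots,u_i)$.

\subsection{Approximating data with a hierarchy of subspaces}

\begin{definition}[Strictly ordered flags and their AUV]
Affinely independent points $x_0\prec\dots\prec x_k$, taken in this order, generate the strictly ordered flag $A_0\subsetneq\dots\subsetneq A_k$, where $A_i=\Aff(x_0,\dots,x_i)$ has dimension $i$. Its AUV is
\[
\AUV(A_0,\dots,A_k)=\sum_{i=0}^k\sout(A_i).
\]
\end{definition}

We use the same formula for any sequence of affine subspaces with $\dim A_i\le i$, nested or not. Nestedness and strictness will then be conclusions of the theorem.

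\section{Euclidean PCA minimizes the AUV}\label{sec:pca}

\subsection{A price for each dimension}

\begin{theorem}[The PCA flag is the unique optimal flag]\label{thm:main}
Let $0\le k<n$ and suppose that $\sigma_1^2>\dots>\sigma_{k+1}^2$. Among all sequences of affine subspaces $(A_0,\dots,A_k)$ with $\dim A_i\le i$, and in particular among strictly ordered flags, the AUV has the unique minimizer $(A_0^*,\dots,A_k^*)$. This is the strictly ordered flag generated by $x_0=\bar y$ and $x_i=\bar y+u_i$, $1\le i\le k$.
\end{theorem}

\begin{proof}
Let $A=a+V$ be an affine subspace of any dimension, let $P$ be the orthogonal projector onto $V$, and put $p_j=u_j\trp Pu_j=\|Pu_j\|^2\in[0,1]$. We have $\dist(y,A)=\|(\Id-P)(y-a)\|$ and the vectors $y_l-\bar y$ sum to zero, so that
\[
\sout(A)=\dist^2(\bar y,A)+\tr\big((\Id-P)\Sigma\big),\qquad\text{while}\qquad \dim A=\tr P .
\]
Computing both traces in the basis $(u_j)$ gives, for every real $t$,
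\begin{equation}\label{eq:price}
\sout(A)+t\dim A=\dist^2(\bar y,A)+\sum_{j=1}^n\big[(1-p_j)\,\sigma_j^2+p_j\,t\big].
\end{equation}

Fix $i\le k$ and choose $\sigma_{i+1}^2<t<\sigma_i^2$, with no upper bound if $i=0$. The $j$-th bracket is a weighted mean of $\sigma_j^2$ and $t$. It is smallest exactly at $p_j=1$ when $j\le i$, and exactly at $p_j=0$ when $j>i$. Hence all the terms on the right of \eqref{eq:price} are at their minimum if and only if
\[
\bar y\in A,\qquad u_1,\dots,u_i\in V,\qquad u_{i+1},\dots,u_n\perp V,
\]
that is, if and only if $A=A_i^*$. Since $t>0$, every $A\ne A_i^*$ of dimension at most $i$ therefore satisfies
\[
\sout(A)>\sout(A_i^*)+t\,(i-\dim A)\ge\sout(A_i^*).
\]
Summing over $i$ proves the theorem.
\end{proof}

The flag is unique, but its reference points are not: they generate it exactly when $x_0=\bar y$ and $x_i\in A_i^*\setminus A_{i-1}^*$ for $1\le i\le k$.

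\subsection{Other hierarchies of subspaces}

\paragraph{Repeated eigenvalues.}
Without the assumption on the spectrum, take $t=\sigma_{i+1}^2$ in \eqref{eq:price}. The brackets with $\sigma_j^2=t$ are constant, and $A_i^*$ remains optimal. The optimal $i$-dimensional subspaces are those through $\bar y$ whose direction contains every $u_j$ with $\sigma_j^2>t$ and is orthogonal to every $u_j$ with $\sigma_j^2<t$. A strictly ordered flag is optimal if and only if each of its members is.

\paragraph{Exchangeable points.}
Pennec also groups the reference points into blocks, keeps one subspace per block and weights it by the size of the block. For any fixed block sizes, the last inequality of the proof shows that the corresponding PCA subspaces form the unique optimum, and any positive weights would do. Neither his theorem nor ours compares different block sizes under this weighting. Indeed, a single block attains $(k+1)\sout(A_k^*)$, which is less than the AUV of the PCA flag when $k\ge1$.

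\section{Geodesic subspaces as limits of barycentric subspaces}\label{sec:limit}

\subsection{Riemannian tools}
Let $\M$ be a smooth, connected and complete Riemannian manifold of dimension $n$, and let $\C(x)$ denote the cut locus of $x$. We use the following standard facts \citep{sakai}. The map $\exp_x$ is a diffeomorphism from the open injectivity domain $D(x)\subset T_x\M$ onto $\M\setminus\C(x)$, and its inverse satisfies $\|\log_x y\|=\dist(x,y)$. The set of pairs $(x,y)$ with $y\notin\C(x)$ is open and symmetric. On this set $\dist^2$ is smooth, and the gradient of $\frac12\dist^2(\cdot,y)$ at $x$ is $-\log_x y$.

\begin{definition}[Barycentric subspaces]
Given points $x_0,\dots,x_k\in\M$ and real weights $\lambda_i$ of sum one, let $\sigma^2(x,\lambda)=\frac12\sum_i\lambda_i\dist^2(x,x_i)$. The exponential barycentric subspace (EBS) consists of the points outside $\bigcup_i\C(x_i)$ that are critical for $\sigma^2(\cdot,\lambda)$ for some $\lambda$. Its closure is the affine span. The Karcher barycentric subspace (KBS) consists of the local minima of these functions.
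\end{definition}

Fix $x_0$ and independent vectors $w_1,\dots,w_k\in T_{x_0}\M$, with $k\ge1$. Write $\exp=\exp_{x_0}$, $x_i(\eps)=\exp(\eps w_i)$ and $E_\eps=\EBS(x_0,x_1(\eps),\dots,x_k(\eps))$ for $\eps\ne0$. The expected limit is the restricted geodesic submanifold
\[
E_0=\exp\big(\Span(w_1,\dots,w_k)\cap D(x_0)\big).
\]
As in the original proof, we parametrize the weights by $\alpha\in\R^k$:
\[
\lambda(\alpha,\eps)=\Big(1-\textstyle\sum_i\alpha_i/\eps,\ \alpha_1/\eps,\ \dots,\ \alpha_k/\eps\Big).
\]

\subsection{The limit variance is Euclidean}
In the normal chart at $x_0$, the derivative of the squared distance with respect to the reference point $x_0$ is a linear function. The same property underlies the cost-exponential coordinates of optimal transport \citep{figalli}. We combine it with the inverse function theorem, a customary tool for Riemannian means \citep{karcher,deylen}.

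\begin{theorem}[Smooth convergence to the restricted geodesic submanifold]\label{thm:limit}
Every $y\in\M\setminus\C(x_0)$ has an open neighborhood $O$ with charts $\Phi_\eps:O\to\R^n$, defined for $\eps$ near $0$ and jointly smooth in the point and in $\eps$, such that
\begin{equation}\label{eq:flat}
E_\eps\cap O=\Phi_\eps^{-1}\big(\R^k\times\{0\}\big),\qquad\text{including for }\eps=0.
\end{equation}
For $\eps\ne0$, the point $\Phi_\eps^{-1}(\alpha,0)$ has weights $\lambda(\alpha,\eps)$, and the EBS, the affine span and the KBS coincide in $O$.
\end{theorem}

\begin{proof}
We work with $(v,\eps)$ near $(\log_{x_0}y,0)$, so that $\exp v$ avoids the cut loci of all the reference points. The function $f_i(v,\eps)=\frac12\dist^2(\exp v,x_i(\eps))$ is smooth, with $f_i(v,0)=\frac12\|v\|^2$ and $\partial_\eps f_i(v,0)=-\langle v,w_i\rangle$. Thus $f_i=\frac12\|v\|^2-\eps h_i$, where $h_i(v,\eps)=-\int_0^1(\partial_\eps f_i)(v,s\eps)\,ds$ is smooth. Taking the weighted sum,
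\begin{equation}\label{eq:variance}
\sigma^2\big(\exp v,\lambda(\alpha,\eps)\big)=\tfrac12\|v\|^2-\sum_{i=1}^k\alpha_i\,h_i(v,\eps),\qquad h_i(v,0)=\langle v,w_i\rangle .
\end{equation}
Critical points can be computed in any chart. Hence $\exp v$ is critical for these weights if and only if $v=\sum_i\alpha_i\nabla h_i(v,\eps)$, where $\nabla$ is the Euclidean gradient in $v$.

Complete $w_1,\dots,w_k$ to a basis $w_1,\dots,w_n$. As $\nabla h_i(v,0)=w_i$, the vectors
\[
\nabla h_1(v,\eps),\ \dots,\ \nabla h_k(v,\eps),\ w_{k+1},\ \dots,\ w_n
\]
also form a basis for small $\eps$. Let $\Phi_\eps(\exp v)$ be the coordinates of $v$ in this basis. Then \eqref{eq:flat} and the assertion on the weights hold by construction. Since $\Phi_0\circ\exp$ is a linear isomorphism, $(x,\eps)\mapsto(\Phi_\eps(x),\eps)$ is a diffeomorphism near $(y,0)$, so the $\Phi_\eps$ are charts on a common neighborhood $O$.

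By \eqref{eq:flat}, the EBS is closed in $O$, so it agrees there with the affine span. The Hessian in $v$ of the right side of \eqref{eq:variance} is $\Id$ at $\eps=0$. After shrinking the neighborhoods, the coordinates $\alpha$ are bounded and this Hessian stays positive definite. The critical points in $O$ are then exactly the local minima.
\end{proof}

\paragraph{Limit points and their weights.}
Theorem~\ref{thm:limit} contains the original statement. If points of $E_{\eps_m}$, with $\eps_m\to0$, converge to $y\notin\C(x_0)$, then $y\in E_0$ by \eqref{eq:flat} and continuity. Conversely, if $y\in E_0$ and $\Phi_0(y)=(\alpha,0)$, then $\Phi_\eps^{-1}(\alpha,0)\in E_\eps$ is defined for small $\eps$ and tends to $y$. For $y\ne x_0$, its projective weights $(\eps-\sum_i\alpha_i:\alpha_1:\dots:\alpha_k)$ tend to weights of sum zero, that is, to barycentric coordinates at infinity. For $y=x_0$, the same holds along $\alpha=(\sqrt{|\eps|},0,\dots,0)$.

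\paragraph{Example on the circle.}
For $n=k=1$ and small $\eps\neq0$, the affine span is the whole circle, whereas $E_0$ omits the antipode of $x_0$. The cut locus must therefore be excluded, as it is in the original proof.

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses only the expansion of a square and the computation of a trace in an orthonormal basis. Compared with the original proof, it needs no parametrization of the flag, no critical points and no comparison of permutations. Compared with the term-by-term argument completed by a proof of Fan's principle, the saving is smaller: the constrained problem \eqref{eq:lp} disappears, and centering and uniqueness are read from the same line as optimality. The identity also explains why the solution is a flag. A mode is kept exactly when its variance exceeds the price $t$, so lowering the price can only add modes. This relies on Pythagoras' theorem, and gives no formula for the optimal flag on a curved manifold.

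Theorem~\ref{thm:limit} shows that barycentric subspaces of coalescing points are locally $k$-dimensional submanifolds away from $\C(x_0)$, and it produces exact barycenters near every point of the limit. It also shows that the non-minimizing critical points, which Pennec observed on spheres and hyperbolic spaces, leave every compact subset of $\M\setminus\C(x_0)$ as $\eps\to0$. We have not revisited his results on the structure of barycentric subspaces with fixed, distant reference points.

\end{document}
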